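\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Exists}{\textnormal{\textsc{ExistsUMandF}}}
\newcommand{\Compute}{\textnormal{\textsc{ComputeUMwithinF}}}
\newcommand{\loss}{\operatorname{loss}}

\title{One Reduction for Welfare-Maximizing Fair Allocations\\ of Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz, Huang, Mattei and Segal-Halevi classified the complexity of two problems: (1) deciding whether some allocation of maximum utilitarian welfare is fair, and (2) finding a fair allocation of largest welfare. Their classification covers every number of agents and four fairness notions: EF1, PROP1, EFx and PROPx. We give a short proof of the whole classification. All of its hardness results follow from one table of valuations and one lemma, in place of seven tables and an imported theorem. The polynomial-time case of two agents follows from one chain of inequalities, and the pseudopolynomial algorithms from one recursion. Our instances are normalized, so they also answer those authors' question about two agents with normalized valuations. For EF1 this answer is due to Bu et al.; for PROP1 it appears to be new.
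\end{abstract}

\section{Introduction}

Whoever divides indivisible goods usually wants the outcome to be both \emph{fair} and \emph{efficient}. With additive utilities, each goal has a version that is easy to meet. Letting the agents pick in turns makes the allocation envy-free up to one item. Handing every item to an agent who values it most makes it \emph{utilitarian-maximal (UM)}.

Aziz, Huang, Mattei and Segal-Halevi \cite{AHMS} determined the computational cost of asking for both. Their main result is the classification in Table~\ref{tab:main}. They establish hardness case by case, using seven tables of valuations built from \textsc{3-Partition}, \textsc{Partition} and \textsc{Knapsack}, and they take one further case from Barman et al.\ \cite{BGJKN}.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
 & $n=2$ & Each fixed $n\ge3$ & Arbitrary $n$\\
\midrule
\textbf{Exists UM and F} & in P & NP-complete & strongly NP-complete\\
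F = EF1, PROP1 & (Th.~\ref{th:sweep}) & (Th.~\ref{th:three}) & (Th.~\ref{th:three})\\
\midrule
\textbf{Exists UM and F} & NP-complete & NP-complete & strongly NP-complete\\
F = EFx, PROPx & (Th.~\ref{th:twox}) & (Th.~\ref{th:three}) & (Th.~\ref{th:three})\\
\midrule
\textbf{Compute UM within F} & NP-hard & NP-hard & strongly NP-hard\\
all four notions & (Th.~\ref{th:twoopt}) & (Cor.~\ref{cor:three}) & (Cor.~\ref{cor:three})\\
\bottomrule
\end{tabular}
\caption{The classification of \cite{AHMS} for $n$ agents, with pointers to the proofs in this paper. For fixed $n$, every problem is solvable in pseudopolynomial time (Th.~\ref{th:dp}). We prove every hardness result for normalized valuations. The terms are defined in Section~\ref{sec:setting}.}
\label{tab:main}
\end{table}

\smallskip
\textbf{Contributions.} We prove all of Table~\ref{tab:main}, assuming only the hardness of \textsc{Partition} and \textsc{3-Partition}. The main simplification is that the hardness results share one proof. Take items of total weight $nT$, and let all agents value them almost exactly by weight. Give one agent, Alice, some \emph{decoy} items that cancel the ``up to one item'' or ``up to any item'' relaxation. If Alice has weight at least $T$, fairness then forces weight at least $T$ on everyone, so the weights are split equally. Small bonuses in Alice's valuation make welfare maximization give her the decoys and the weight she needs.

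The saving is largest for maximization with two agents. The two-case \textsc{Knapsack} reduction for PROP1 and the imported theorem for EF1 are both replaced by a few lines. These lines also answer Open Problem~1 of \cite{AHMS}, which asks about normalized valuations. The shared proof also covers PROPx with three or more agents, where the argument of \cite{AHMS} needs a repair (Appendix~\ref{app}).

For the easy case of two agents, we replace an adaptive greedy algorithm by a list of at most $m+1$ candidate allocations, where $m$ is the number of items. The dynamic program is essentially that of \cite{AHMS}; we only state it once for all four notions.

\section{Setting}\label{sec:setting}

There are agents $1,\dots,n$ and a set $O$ of $m$ items. Agent $i$ has an additive utility function $u_i$ with non-negative rational values. The valuations are \emph{normalized} if $u_i(O)$ does not depend on $i$. An \emph{allocation} $p$ partitions $O$ into bundles $p(1),\dots,p(n)$, which may be empty. We call agent~1 Alice and agent~2 Bob.

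\subsection{Fairness}

Throughout, F is one of four notions: envy-freeness up to one item (EF1) or any item (EFx), and proportionality up to one item (PROP1) or any item (PROPx). Each is a list of \emph{comparisons}, and each comparison has a \emph{gap} and a \emph{pool}.
\begin{itemize}
\item For EF1 and EFx, each agent $i$ compares herself with each $j\ne i$. The gap is $u_i(p(i))-u_i(p(j))$ and the pool is $p(j)$.
\item For PROP1 and PROPx, each agent $i$ makes one comparison. The gap is $u_i(p(i))-u_i(O)/n$ and the pool is $\bigcup_{j\ne i}p(j)$.
\end{itemize}
The \emph{allowance} of the comparison is the largest value $u_i(o)$ in the pool for EF1 and PROP1, and the smallest such value for EFx and PROPx. The comparison \emph{passes} if its pool is empty or
\[
\text{gap}+\text{allowance}\ge0 .
\]
An allocation is F if all comparisons pass. By additivity, these are the usual definitions. With two agents, an agent's proportionality gap is half her envy gap, and the two pools coincide.

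\subsection{Welfare}

The \emph{welfare} of $p$ is $\sum_i u_i(p(i))$. Its \emph{loss} is the shortfall from the largest possible welfare:
\[
\loss(p)=\sum_{i}\sum_{o\in p(i)}\Bigl(\max_j u_j(o)-u_i(o)\Bigr).
\]
An allocation is \emph{UM} if its loss is zero. We study two problems.
\begin{itemize}
\item \Exists: is there an F allocation of loss zero?
\item \Compute: find an F allocation of least loss, or report that no allocation is F.
\end{itemize}
Fairness and loss can be evaluated in polynomial time. Hence the first problem is in NP, and a solution to the second problem answers the first on the same instance.

\section{Related work}

Barman et al.\ \cite{BGJKN} prove that maximizing welfare within EF1 is NP-hard for two agents whose valuations are multiples of a common function. Bu et al.\ \cite{BLLST} prove hardness for two agents with normalized valuations, which settles the EF1 half of the open problem of \cite{AHMS}. They also obtain approximation algorithms and inapproximability bounds for EF1 and EFx. We have not found the PROP1 half in the literature. Lim, Neoh and Teh \cite{LNT} prove hardness of both problems for EFx when there are only slightly more items than agents. Prakash HV, Igarashi and Vaish \cite{PIV} let the input fix the owners of some items. They show that completing such an allocation to an EF1 or PROP1 allocation is NP-complete for two agents, and for three identical agents. In our setting, ownership has to be enforced through welfare.

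Our ingredients have the following origins. Placing large extra items with one agent is the idea of \cite[Theorems 4.1 and 5.1]{AHMS}, and it also appears in \cite{PIV}. Small private items are used in \cite[Theorem 6.4]{AHMS}. A bonus proportional to weight is the scaling used in \cite{BGJKN}. What we add is to combine these as perturbations of one common valuation, so that a single calculation serves all four notions, both problems and every $n$. Our two-agent algorithm moves a cut along a line of items, as in the discrete cut-and-choose protocols of Bil\`o et al.\ \cite{Bilo} and Oh, Procaccia and Suksompong \cite{OPS}.

\section{UM and Fairness for Three or More Agents}\label{sec:three}

We begin with the construction and its lemma. Both hold for every $n\ge2$ and are used again in Section~\ref{sec:two}. The starting point is the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
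\textsc{EqualSplit}\\[3pt]
\begin{tabular}{lp{0.8\linewidth}}
Input: & Positive integers $n$, $T$ and $a_1,\dots,a_q$, with all $a_j\le T$ and $\sum_j a_j=nT$.\\
Question: & Can $a_1,\dots,a_q$ be split into $n$ parts, each of sum $T$?
\end{tabular}
\end{minipage}}
\end{center}

For $n=2$ this is \textsc{Partition}, which is NP-hard. For arbitrary $n$ and $T/4<a_j<T/2$ it is \textsc{3-Partition}, which is strongly NP-hard \cite{GJ}.

Given an instance, let
\[
r=\begin{cases}1&\text{for EF1, EFx,}\\ n&\text{for PROP1, PROPx,}\end{cases}
\qquad\qquad
h=\begin{cases}T&\text{for EF1, PROP1,}\\ 0&\text{for EFx, PROPx.}\end{cases}
\]
Create \emph{number-items} $o_1,\dots,o_q$, then $r$ \emph{decoys}, and one \emph{token} for each agent other than Alice. The \emph{weight} of a set $X$ of items is $w(X)=\sum_{o_j\in X}a_j$. For an allocation $p$ we write $w_i=w(p(i))$. The $w_i$ are integers with sum $nT$.

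Let $S$ be a set of number-items, to be chosen in each application. Put $\varepsilon=1/(4nT)$ and $\delta=\varepsilon\,(w(S)+2rT)$, so that $2\varepsilon T\le\delta\le 3/4$. The valuations are as follows.

\begin{center}
\begin{tabular}{c|ccccc|c}
\hline
Items: & $o_j\in S$ & $o_j\notin S$ & each decoy & own token & other tokens & Sum\\
\hline
Alice & $(1+\varepsilon)a_j$ & $a_j$ & $h+2\varepsilon T$ & -- & $0$ & $nT+rh+\delta$\\
Agent $i\ge2$ & $a_j$ & $a_j$ & $h$ & $\delta$ & $0$ & $nT+rh+\delta$\\
\hline
\end{tabular}
\end{center}

These valuations are normalized. Multiplying them by $4nT$ gives integers at most $5nT^2$, so the construction is polynomial even when numbers are written in unary.

Call an allocation \emph{regular} if Alice has all decoys and every other agent has her own token. Misplacing a decoy or a token loses at least $2\varepsilon T$. Therefore
\begin{equation}\label{eq:loss}
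\loss(p)=\varepsilon\, w\bigl(S\setminus p(1)\bigr)\ \text{ if $p$ is regular,}
\qquad
\loss(p)\ge2\varepsilon T\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{lem}
A regular allocation with $w_1\ge T$ is F if and only if $w_1=\dots=w_n=T$.
\end{lemma}

\begin{proof}
Each agent $i\ge2$ makes exactly one comparison whose pool contains the decoys. She values every item between $0$ and $T$, so the allowance of this comparison is the decoy value $h$. Its gap plus its allowance is
\begin{align*}
(w_i+\delta)-(w_1+h)+h&=w_i-w_1+\delta &&\text{for EF1, EFx,}\\
(w_i+\delta)-(T+h+\delta/n)+h&=w_i-T+(1-1/n)\,\delta &&\text{for PROP1, PROPx.}
\end{align*}
Weights are integers and $0<\delta<1$. So the comparison passes exactly when $w_i\ge w_1$ in the first case, and exactly when $w_i\ge T$ in the second.

If the allocation is F, all weights are therefore at least $T$. Their sum is $nT$, so all equal $T$.

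Conversely, let all weights equal $T$. The comparisons above pass, and every other comparison has a positive gap. Indeed, agent $i\ge2$ values her own bundle at $T+\delta$, and every other bundle except Alice's at $T$. Alice values her own bundle at $T+2\varepsilon T$ or more, and every other bundle at $T+\varepsilon T$ or less. In particular, she also exceeds her proportional share.
\end{proof}

It remains to force $w_1\ge T$. With three or more agents, one item is enough.

\begin{theorem}\label{th:three}
For each of the four notions F, \Exists\ is NP-complete for every fixed $n\ge3$ and strongly NP-complete for arbitrary $n$, even with normalized valuations.
\end{theorem}

\begin{proof}
Adding the number $T$ to an instance of \textsc{EqualSplit} and increasing $n$ by one preserves the answer, because the new number fills a part by itself. So \textsc{EqualSplit} with $a_1=T$ is NP-hard for every fixed $n\ge3$, and strongly NP-hard for arbitrary $n$.

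Take $S=\{o_1\}$. By \eqref{eq:loss}, the UM allocations are the regular allocations that give $o_1$ to Alice. They all have $w_1\ge T$. By Lemma~\ref{lem}, one of them is F if and only if an equal split exists.
\end{proof}

Since \Compute\ answers \Exists, we obtain:

\begin{corollary}\label{cor:three}
For each of the four notions F, \Compute\ is NP-hard for every fixed $n\ge3$ and strongly NP-hard for arbitrary $n$, even with normalized valuations.
\end{corollary}

\section{UM and Fairness for Two Agents}\label{sec:two}

Each of two agents makes a single comparison, so we simply say that the agent passes or fails. We treat the easy case first.

\begin{theorem}\label{th:sweep}
For two agents and F equal to EF1 or PROP1, \Exists\ is solvable in polynomial time.
\end{theorem}

\begin{proof}
Let $t_1,\dots,t_\ell$ be the items that Alice and Bob value equally. UM allocations differ only on these items. For $0\le k\le\ell$, let $p_k$ be the UM allocation that gives $t_1,\dots,t_k$ to Alice and $t_{k+1},\dots,t_\ell$ to Bob. The algorithm tests whether one of $p_0,\dots,p_\ell$ is F.

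Suppose that some UM allocation is F. An agent who passes still passes after an item is moved to her: her gap rises by at least its value, and her allowance falls by at most its value. Hence Alice passes in $p_\ell$ and Bob passes in $p_0$.

Let $k$ be the least index such that Alice passes in $p_k$. If $k=0$, then $p_0$ is F. Otherwise put $X=p_{k-1}(1)$ and $Y=p_k(2)$, so that $X,\{t_k\},Y$ partition $O$. Under either notion, an agent passes if removing one item from the other bundle leaves her without envy. Alice fails in $p_{k-1}$, so $u_1(X)<u_1(Y)$. Since $p_k$ is UM,
\[
u_2(X)\le u_1(X)<u_1(Y)\le u_2(Y).
\]
Thus in $p_k$, Bob has no envy once $t_k$ is removed, and $p_k$ is F.
\end{proof}

The two remaining hardness results use the construction of Section~\ref{sec:three} with $n=2$. In the first, $w_1\ge T$ is forced by fairness to Alice.

\begin{theorem}\label{th:twox}
For two agents and F equal to EFx or PROPx, \Exists\ is NP-complete, even with normalized valuations.
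\end{theorem}

\begin{proof}
Take $S=\emptyset$. By \eqref{eq:loss}, the UM allocations are the regular ones. In a regular allocation, Bob's token makes Alice's allowance zero, so she passes only if her envy gap $w_1+\delta-w_2$ is non-negative. As $\delta<1$, this requires $w_1\ge w_2$, that is, $w_1\ge T$. By Lemma~\ref{lem}, a regular F allocation exists if and only if an equal split exists.
\end{proof}

In the second, it is forced by a bound on the loss.

\begin{theorem}\label{th:twoopt}
For two agents and each of the four notions F, \Compute\ is NP-hard, even with normalized valuations.
\end{theorem}

\begin{proof}
Let $S$ contain all number-items. By \eqref{eq:loss}, an allocation has loss at most $\varepsilon T$ exactly when it is regular and $w_2\le T$, that is, regular with $w_1\ge T$. By Lemma~\ref{lem}, some F allocation has loss at most $\varepsilon T$ if and only if an equal split exists. Minimizing the loss over F allocations therefore decides \textsc{Partition}.
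\end{proof}

\begin{remark}
The hardness results do not depend on items of value zero. Scale the values to integers, and add $\eta=1/(2n(m+1))$ to each of them. This preserves normalization and all losses. Each sum of gap and allowance was a multiple of $1/n$, and it changes by at most $(m+1)\eta<1/n$. So unfair allocations stay unfair. The fair allocations of Lemma~\ref{lem} stay fair, because their comparisons pass with strict inequality.
\end{remark}

\section{UM within Fairness for a Fixed Number of Agents}

The last part of the classification is an algorithm. We use the states of \cite[Section 7]{AHMS} and obtain the same running times. Storing the welfare beside each state saves us from recovering it from the gaps. Let $d$ be the number of comparisons: $n$ for PROP1 and PROPx, and $n(n-1)$ for EF1 and EFx.

\begin{theorem}\label{th:dp}
Fix $n$. Suppose that all values are non-negative integers and that $u_i(O)\le V$ for all $i$, where $V\ge1$. For each of the four notions F, both \Compute\ and \Exists\ can be solved with $O(m^{d+1}V^d)$ arithmetic operations.
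\end{theorem}

\begin{proof}
Allocate the items one at a time, in a fixed order. The \emph{state} of a partial allocation lists the gap and the allowance of every comparison, with a special symbol as the allowance of an empty pool. A gap has at most $2V+1$ possible values and an allowance at most $m+1$, so there are $O(m^dV^d)$ states. The state of a complete allocation determines whether it is F.

When the next item is given to an agent, each gap changes by a known amount, and each allowance is kept or replaced by the item's value. The new state and the gain in welfare depend only on the old state, the item and the agent. So among allocations of the first $k$ items with the same state, it suffices to keep one of largest welfare.

Start from the empty allocation. In each of $m$ rounds, extend every kept allocation in all $n$ ways, and keep the best one for each state, recording its welfare and a pointer to its predecessor. Return the best final allocation that is F, or report that there is none. Each round takes $O(m^dV^d)$ operations.
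\end{proof}

\section{Conclusions and Future Work}

Every hardness result in Table~\ref{tab:main} is Lemma~\ref{lem} together with a choice of the number-items on which Alice has a bonus: one of them, none of them, or all of them. The problems are thus hard even when the valuations are normalized and nearly identical.

Two questions lie outside this argument. The welfare differences in our instances are tiny, so they give no constant-factor inapproximability; one may ask for analogues of the bounds of \cite{BLLST} for PROP1 and PROPx. One may also ask whether the exponent $n(n-1)$ in Theorem~\ref{th:dp} can be made linear in $n$.

\appendix
\section{PROP1 vs.\ PROPx}\label{app}

Remarks 5.2 and 5.5 of \cite{AHMS} reuse the PROP1 reductions of that paper for PROPx. This overlooks that the least valuable item in a pool need not be one of the large extra items.

In the instance of their Theorem 5.1 with $k\ge2$ triples, a UM allocation divides items of total value $kT$, each worth less than $T/2$, among $k$ identical agents whose proportional share is $2T$. The poorest of these agents has at most $T$ and misses one of these items. Adding it leaves her below $2T$.

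In the instance of their Theorem 5.4, a UM allocation divides items of total value $8W$, each worth at most $3W$, between two identical agents whose proportional share is $8W$. The poorer one reaches at most $7W$ by adding an item of the other.

So neither instance has a UM and PROPx allocation, whether or not the partition exists. The statements of the two remarks are nevertheless true, by Theorem~\ref{th:three}.

\begin{thebibliography}{9}

\bibitem{AHMS}
H.~Aziz, X.~Huang, N.~Mattei and E.~Segal-Halevi.
Computing welfare-maximizing fair allocations of indivisible goods.
\emph{European Journal of Operational Research}, 2023. arXiv:2012.03979. Statement numbers refer to the arXiv version.

\bibitem{BGJKN}
S.~Barman, G.~Ghalme, S.~Jain, P.~Kulkarni and S.~Narang.
Fair division of indivisible goods among strategic agents.
In \emph{Proc.\ AAMAS}, 2019. arXiv:1901.09427.

\bibitem{Bilo}
V.~Bil\`o, I.~Caragiannis, M.~Flammini, A.~Igarashi, G.~Monaco, D.~Peters, C.~Vinci and W.~S. Zwicker.
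Almost envy-free allocations with connected bundles.
\emph{Games and Economic Behavior}, 2022. arXiv:1808.09406.

\bibitem{BLLST}
X.~Bu, Z.~Li, S.~Liu, J.~Song and B.~Tao.
Approximability landscape of welfare maximization within fair allocations.
In \emph{Proc.\ EC}, 2025. arXiv:2205.14296.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{LNT}
E.~Lim, T.~Y. Neoh and N.~Teh.
The cost of EFX: Generalized-mean welfare and complexity dichotomies with few surplus items.
arXiv:2601.12849, 2026.

\bibitem{OPS}
H.~Oh, A.~D. Procaccia and W.~Suksompong.
Fairly allocating many goods with few queries.
\emph{SIAM Journal on Discrete Mathematics}, 2021. arXiv:1807.11367.

\bibitem{PIV}
V.~Prakash HV, A.~Igarashi and R.~Vaish.
Fair and efficient completion of indivisible goods.
arXiv:2406.09468, 2024.

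\end{thebibliography}

\end{document}
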